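\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\DeclareMathOperator{\dof}{dof}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}

\title{Powers of graphs, hinges and the molecular theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the generic number of degrees of freedom of \(G^{d-1}\) in
\(\R^d\), for every connected graph \(G\) and every \(d\geq4\). It is the
body-and-hinge deficiency of a multigraph obtained by shortening the
threads of \(G\). This extends the Molecular Theorem of Katoh and
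Tanigawa to all higher dimensions, and solves the rigidity problem for
these powers raised by Jord\'an and Tanigawa. For \(d\geq5\) we also
characterise global rigidity: \(G^{d-1}\) is generically globally rigid
exactly when it is \((d+1)\)-connected and the same count holds strictly.
Both proofs vary one long chain of hinges while holding a stress fixed.
\end{abstract}

\maketitle

\section*{Statement on the use of artificial intelligence}

This paper, including its proofs, was written by an AI system. It has not
been checked by a human referee.

\section{Introduction and statement of main results}

The \(k\)th power \(G^k\) of a graph \(G\) joins all pairs of vertices at
distance at most \(k\). Cheung and Whiteley \cite{CW} began a systematic
study of the rigidity of \(G^k\) in \(\R^d\). For connected \(G\) and
\(k\geq d\) the power is always rigid, so the first difficult case is
\(k=d-1\). In three dimensions this is the standard model of a molecule,
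and it is governed by the Molecular Theorem of Katoh and Tanigawa
\cite{KT}; see also \cite{JJ}. If \(G\) has minimum degree at least two,
then \(G^2\) is generically rigid in \(\R^3\) precisely when \(5G\) has
six edge-disjoint spanning trees. Jord\'an and Tanigawa \cite{JT} gave a
necessary condition for the rigidity of \(G^{d-1}\) in \(\R^d\) for all
\(d\geq3\), and conjectured that it is sufficient. We settle the rigidity
problem for every \(d\geq4\) by finding the exact number of degrees of
freedom. We state the count in our own terms; we have not matched its
formulation line by line with that of \cite{JT}, and no proof depends on
doing so.

The power \(G^{d-1}\) behaves like a system of bodies and hinges. For
generic hinges, rigidity was characterised by Tay \cite{Tay} and Whiteley
\cite{Whiteley}, and global rigidity by Jord\'an, Kir\'aly and Tanigawa
\cite{JKT}. The theorem of \cite{KT} allows the hinges of each body to lie
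in a hyperplane, in any dimension. These results do not apply here,
because the hinges at a branch vertex of \(G\) pass through a common
point, a condition dual to lying in a hyperplane only when \(d=3\). As for
global rigidity, Jord\'an and Tanigawa \cite{JT} showed that
3-edge-connectivity of \(G\) is sufficient. We give a necessary and
sufficient condition for every \(d\geq5\).

\subsection{Frameworks and stresses}

Graphs are finite and simple; multigraphs may have loops and parallel
edges. Contracting a loop deletes it. Let \(\Gamma\) be a graph on
\(n\geq d+1\) vertices, and put \(D=\binom{d+1}{2}\). A realisation
\(p:V(\Gamma)\to\R^d\) is \emph{generic} if no nonzero rational polynomial
vanishes at its coordinates. An \emph{infinitesimal motion} is a map
\(u:V(\Gamma)\to\R^d\) whose \emph{strain} \((u_i-u_j)\cdot(p_i-p_j)\) is
zero on each edge \(ij\). For generic \(p\) these motions form a space of
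dimension \(D+\dof(\Gamma)\), where \(\dof(\Gamma)\geq0\) does not depend
on \(p\). We call \(\Gamma\) \emph{rigid} in \(\R^d\) if
\(\dof(\Gamma)=0\). A realisation \(q\) in \(\R^d\) is \emph{equivalent}
to \(p\) if it gives each edge the same length. We call \(\Gamma\)
\emph{globally rigid} if, for generic \(p\), every equivalent \(q\) is the
image of \(p\) under an isometry.

A \emph{stress} of \((\Gamma,p)\) is a vector
\(\omega\in\R^{E(\Gamma)}\) orthogonal to all strain vectors. Its
\emph{stress matrix} \(\Omega\) is defined by
\[
 \delta^T\Omega\eta=\sum_{ij\in E(\Gamma)}
 \omega_{ij}(\delta_i-\delta_j)(\eta_i-\eta_j)
 \qquad(\delta,\eta\in\R^{V(\Gamma)}).
\]
Every affine function of \(p\) lies in \(\ker\Omega\). We need two known
results.

\begin{theorem}[Connelly \cite{Connelly}; Gortler, Healy and Thurston \cite{GHT}]
\label{thm:stress}
Let \(p\) be generic and \(n\geq d+2\).
\begin{enumerate}
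\item If \(q\) is equivalent to \(p\), then each coordinate of \(q\) lies
in the kernel of every stress matrix of \((\Gamma,p)\).
\item The graph \(\Gamma\) is globally rigid if and only if the kernel of
some stress matrix of \((\Gamma,p)\) contains only affine functions of
\(p\).
\end{enumerate}
\end{theorem}

\begin{theorem}[Jord\'an and Vill\'anyi {\cite[Lemma~3.2 and Corollary~4.2]{JV}}]
\label{thm:jv}
Suppose that nonadjacent vertices \(u,v\) lie in a rigid induced subgraph
of \(\Gamma\), and are joined by a path with no inner vertex in that
subgraph. If \(\Gamma+uv\) is globally rigid, then so is \(\Gamma\).
\end{theorem}

We also recall from Hendrickson \cite{Hendrickson} that global rigidity
implies \((d+1)\)-connectivity when \(n\geq d+2\).

\subsection{Main results}

For a connected multigraph \(B\) and \(F\subseteq E(B)\), let \(c(B-F)\)
be the number of components of \(B-F\), and put
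\[
 g_B(F)=D\bigl(c(B-F)-1\bigr)-(D-1)|F|,\qquad
 \df(B)=\max_{F\subseteq E(B)}g_B(F).
\]
Call \(B\) \emph{overbraced} if \(g_B(F)<0\) for all nonempty \(F\). Let
\((D-1)B\) have \(D-1\) copies of each edge of \(B\). By the tree packing
theorem of Tutte and Nash-Williams, \(\df(B)=0\) means that \((D-1)B\) has
\(D\) edge-disjoint spanning trees, and \(B\) is overbraced when this
remains true after any one edge of \((D-1)B\) is deleted. Both conditions
can be tested in polynomial time.

A \emph{branch vertex} has degree at least three. In a connected
multigraph other than a cycle, a \emph{thread} is a maximal path, possibly
closed, whose inner vertices have degree two. It is \emph{pendant} if it
ends at a leaf. Let \(G\) be a connected graph on \(n\geq d+1\) vertices.
If \(G\) has a branch vertex, we obtain its \emph{hinge graph} \(B_d(G)\)
by contracting, in each thread of length \(\ell\),
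\begin{itemize}
\item \(\min\{\ell,d-2\}\) edges if the thread is pendant;
\item all edges if the thread is closed and \(\ell\leq d\);
\item \(\min\{\ell,d-3\}\) edges otherwise.
\end{itemize}
If \(G\) is a cycle, then \(B_d(G)=G\). If \(G\) is a path, then
\(B_d(G)\) is a path with \(n-d\) edges.

\begin{theorem}\label{thm:rigid}
Let \(d\geq4\), and let \(G\) be a connected graph on at least \(d+1\)
vertices. Then, in \(\R^d\),
\[
 \dof(G^{d-1})=\df(B_d(G)).
\]
In particular, \(G^{d-1}\) is rigid in \(\R^d\) if and only if
\((D-1)B_d(G)\) has \(D\) edge-disjoint spanning trees.
\end{theorem}

\begin{theorem}\label{thm:global}
Let \(d\geq5\), and let \(G\) be a connected graph on at least \(d+2\)
vertices. Then \(G^{d-1}\) is globally rigid in \(\R^d\) if and only if
\(G^{d-1}\) is \((d+1)\)-connected and \(B_d(G)\) is overbraced.
\end{theorem}

For \(d=4\) we prove that the two conditions in Theorem~\ref{thm:global}
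are necessary, but we do not prove that they are sufficient. We make no
claim about the three-dimensional global rigidity conjecture of
\cite{JT}.

In a cycle, \(g_B(F)=|F|-D\) for nonempty \(F\). Thus \(C_n^{d-1}\) is
rigid exactly when \(n\leq D\), and for \(d\geq5\) it is globally rigid
exactly when \(n<D\). The next consequence shows how far a
3-edge-connected graph may be subdivided.

\begin{corollary}\label{cor:subdivision}
Let \(d\geq4\). Suppose that a graph \(G\) on at least \(d+2\) vertices
arises from a loopless 3-edge-connected multigraph \(H\) by replacing each
edge with a path of length at most \(d-3+\lfloor D/3\rfloor\). Then
\(G^{d-1}\) is rigid in \(\R^d\). If \(d\geq5\) and \(G^{d-1}\) is
\((d+1)\)-connected, it is globally rigid. The bound on the lengths cannot
be increased.
\end{corollary}

\begin{proof}
Let \(B\) be obtained from \(H\) by using paths of length
\(\lfloor D/3\rfloor\). Then \(B_d(G)\) is a contraction of \(B\), so it
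is enough to show that \(B\) is overbraced. Suppose that \(F\) meets the
paths of \(k\geq1\) edges of \(H\), and that deleting those edges from
\(H\) leaves \(c\) components. Then
\[
 g_B(F)=D(c-1-k)+|F|\leq D(c-1-2k/3).
\]
This is negative, since \(c\leq\max\{1,2k/3\}\). For sharpness, let \(H\)
be cubic with \(N>2D\) vertices, and give every path length \(d-3+f\) with
\(f=\lfloor D/3\rfloor+1\). The whole edge set of the hinge graph then has
value \(N(3f-D)/2-D>0\).
\end{proof}

Section~\ref{sec:setup} translates \(G^{d-1}\) into a system of hinges,
and Section~\ref{sec:rigid} proves Theorem~\ref{thm:rigid}.
Section~\ref{sec:affine} describes the piecewise affine functions in the
kernels of stress matrices and proves necessity in
Theorem~\ref{thm:global}. Sufficiency is proved in
Section~\ref{sec:locking}.

\section{Hinge structures and powers}\label{sec:setup}

\subsection{Common setup}

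From now on \(d\geq4\). For a thread \(S\) of \(B\), write \(B-S\) for the
result of deleting its edges and inner vertices.

\begin{lemma}\label{lem:count}
Let \(B\) be a connected multigraph.
\begin{enumerate}
\item Contraction does not increase \(\df\), and it preserves being
overbraced. If \(\df(B)>0\), then \(\df(B/h)<\df(B)\) for some edge \(h\).
\item Let \(S\) be a thread with \(f\) edges such that \(B-S\) is
connected. Then \(\df(B-S)\leq\df(B)+D-f\). If \(B\) is overbraced, then
\(\df(B-S)\leq D-f-1\).
\item Suppose that \(B\) is loopless, has minimum degree at least two and
is not a cycle. If no proper subgraph with at least two vertices is
overbraced, then some thread of \(B\) has more than \(D/3\) edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The function \(g_{B/h}\) is the restriction of \(g_B\) to sets avoiding
\(h\). Since \(g_B\) is supermodular, its maximisers are closed under
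intersection. If \(\df(B)>0\), the smallest maximiser is nonempty, and we
take \(h\) in it. This proves (1). Part (2) follows from
\begin{equation}\label{eq:thread}
 g_B(F\cup E(S))=g_{B-S}(F)+f-D\qquad(F\subseteq E(B-S)).
\end{equation}

For (3), let \(B\) have \(\nu\) branch vertices, and hence at least
\(3\nu/2\) threads. Delete one thread. The remainder satisfies
\((D-1)|E|\leq D(|V|-1)\), because a minimal vertex set violating this
inequality would induce an overbraced subgraph. In terms of the lengths
\(f\) of the remaining threads, this reads \(\sum(D-f)\leq D(\nu-1)\). The
sum has more than \(3(\nu-1)/2\) terms, so one of them is less than
\(2D/3\).
\end{proof}

Put \(\V=\R^{d+1}\) and \(\hat p_i=(p_i,1)\), and let \(\epsilon\in\V^*\)
be the last coordinate. A \emph{line} is a two-dimensional subspace of
\(\V^*\). We regard \(w\in\Lambda^2\V\) as a skew form on \(\V^*\), and
define \(w\sigma\in\V\) by \(\tau(w\sigma)=w(\sigma,\tau)\). Orient \(B\)
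arbitrarily. For a function \(a\) on \(V(B)\) and an edge \(h\) from \(X\)
to \(Y\), write \(\partial a_h=a_Y-a_X\). A \emph{circulation} is a
function on the edges that is orthogonal to every such \(\partial a\).

A \emph{hinge structure} on \(B\) assigns a line \(L_h\) to each edge. Its
\emph{motions} are the maps \(M:V(B)\to\Lambda^2\V^*\) with
\(\partial M_h\in\Lambda^2L_h\) for all \(h\). Its \emph{stresses} are the
circulations \(w\) with values in \(\Lambda^2\V\) such that \(w_h\)
vanishes on \(L_h\times L_h\). Let the motions have dimension
\(D+\dof(B)\), and the stresses dimension \(s(B)\). The stresses are dual
to the cokernel of \(M\mapsto(\partial M_h\bmod\Lambda^2L_h)_h\), so
\begin{equation}\label{eq:euler}
 \dof(B)-s(B)=g_B(E(B)).
\end{equation}
Counting the motions that are constant on the components of \(B-F\) gives
\(\dof(B)\geq\df(B)\).

\subsection{The links of a power}

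Let \(G\) be connected, with at least \(d+1\) vertices. Call \(G\)
\emph{reduced} if it is not a path and has no pendant thread of length
greater than \(d-2\). In this subsection \(G\) is reduced, and
\(B=B_d(G)\). We identify the edges and vertices of \(B\) with subsets of
\(V(G)\), called \emph{hinges} and \emph{links}.

Let \(v_0\ldots v_\ell\) be a thread that is not completely contracted.
It leaves \(f=\ell-d+3\) edges in \(B\). Its \(t\)th hinge is
\(\{v_{t-1},\ldots,v_{t+d-3}\}\), for \(1\leq t\leq f\). The link between
hinges \(t\) and \(t+1\) is their union, which we call the \(t\)th
\emph{panel}. For a branch vertex \(b\), let \(K_b\) be the ball of radius
\(d-2\) about \(b\) in \(G\). Each remaining vertex of \(B\) is a class of
branch vertices; its link, called a \emph{body}, is the union of the balls
\(K_b\) over that class. If \(G\) is a cycle, the hinges and panels are
the sets of \(d-1\) and \(d\) consecutive vertices.

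\begin{lemma}\label{lem:links}
\leavevmode
\begin{enumerate}
\item Each ball \(K_b\) has at least \(d+1\) vertices. They can be ordered
so that, in \(G^{d-1}\), each is adjacent to all earlier ones or to at
least \(d\) of them. If a thread of length at most \(d-3\) joins \(b\) to
\(b'\), then \(|K_b\cap K_{b'}|\geq d\).
\item Every edge of \(G^{d-1}\) lies in a link, and every hinge lies in
the links at its ends.
\item The links and hinges containing a vertex \(v\) form a nonempty
connected subgraph of \(B\). If \(v\) is a branch vertex, these hinges are
all incident with the body of \(v\). Otherwise they are consecutive along
one thread, or along the cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If \(K_b\neq V(G)\), then \(K_b\) contains \(d-1\) vertices of a
shortest path leaving it, and two further neighbours of \(b\). Order
\(K_b\) by distance from \(b\). Let \(v\) be at distance \(j\) from \(b\),
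and let \(K\) consist of \(v\) and the earlier vertices. Suppose that
\(v\) is not adjacent in \(G^{d-1}\) to all of \(K-v\). Then \(j\geq2\),
and \(G[K]\) has vertices at each distance \(1,\ldots,d\) from \(v\). If
there were only one at each distance up to \(d-1\), then \(b\) would have
degree two in \(G[K]\). But \(K\) contains every neighbour of \(b\). Hence
\(v\) has at least \(d\) earlier neighbours in \(G^{d-1}\).

For the last assertion, extend the thread to a connected set of \(d\)
vertices in which \(b\) and \(b'\) each have two neighbours. Every vertex
of this set is within distance \(d-2\) of both.

(2) A path of length at most \(d-1\) with an inner branch vertex \(b\)
lies in \(K_b\). Any other such path lies in a thread, or in the cycle
\(G\). It is then contained in a panel, unless the thread has no panels,
in which case the whole thread lies in one ball. The statement about
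hinges is immediate.

(3) Suppose that \(v\in K_b\), and follow a shortest path from \(b\) to
\(v\). Each whole thread on this path has length at most \(d-3\), and so
is contracted, unless the path is a single thread of length \(d-2\). In
that case the path is itself a hinge containing \(v\). This proves the
assertion when \(v\) is a branch vertex or lies on a completely contracted
thread. Otherwise \(v=v_i\) is an inner vertex of a thread with \(f\)
hinges. Number its links \(0,\ldots,f\). The links containing \(v\) are
those numbered in \([i-d+2,i+1]\), and the hinges between them contain
\(v\). The same holds for a cycle.
\end{proof}

\subsection{Patterns and configurations}

A \emph{pattern} consists of a connected multigraph \(H\), a positive
integer length for each edge, and a label at each end of each edge. A
label may be used several times, but only at one vertex. Replacing each
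edge by a path of the given length gives a multigraph \(B\), whose edges
we again call hinges.

A \emph{configuration} assigns pairwise linearly independent vectors of
\(\V\), called \emph{points}, to the labels. To an edge of length \(f\),
with points \(x,x'\) at its ends, it assigns covectors
\(\pi_0,\ldots,\pi_f\in\V^*\) such that
\begin{equation}\label{eq:incidence}
 \pi_0(x)=\pi_1(x)=0,\qquad \pi_{f-1}(x')=\pi_f(x')=0.
\end{equation}
The \(t\)th hinge receives the line \(\spn(\pi_{t-1},\pi_t)\). We admit
one more kind of pattern, the \emph{ring}: a cycle of length \(f\geq3\)
with unconstrained covectors indexed modulo \(f\).

The configurations form a vector bundle over a Zariski open set, and hence
a smooth irreducible variety over \(\mathbb Q\). A configuration is
\emph{generic} if it lies in no proper subvariety defined over
\(\mathbb Q\). A matrix whose entries are rational polynomials has its
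largest rank at a generic point. Its rank is therefore constant nearby,
and every kernel vector extends smoothly along curves through that point.
In particular, generic configurations minimise \(\dof\). Given the points,
each covector is generic in a subspace of dimension at least \(d-1\). It
follows that generic \(\pi_0,\ldots,\pi_f\) on an edge have rank
\(\min\{f+1,d+1\}\).

A reduced graph \(G\) defines a pattern with \(B=B_d(G)\). Its vertices
are the bodies and its labels are branch vertices; a cycle gives a ring.
For a realisation \(p\), let \(L_h\) be the annihilator of
\(\{\hat p_i:i\in h\}\).

\begin{lemma}\label{lem:model}
Let \(G\) be reduced and \(p\) generic. The lines \(L_h\) are those of a
generic configuration, and \(\dof(G^{d-1})=\dof(B_d(G))\).
\end{lemma}

\begin{proof}
Regard velocities as elements of \(\V^*/\R\epsilon\). By
Lemma~\ref{lem:links}(1), each link induces a rigid or complete subgraph
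on at least \(d\) vertices. An infinitesimal motion therefore has the form
\(u_i=M_X(\hat p_i,\cdot)\) on a link \(X\), for a unique skew form
\(M_X\). Two skew forms give the same velocities on a hinge \(h\) exactly
when their difference lies in \(\Lambda^2L_h\). By parts (2) and (3) of
Lemma~\ref{lem:links}, this identifies the infinitesimal motions of
\(G^{d-1}\) with the motions of the hinge structure.

Associate a configuration with \(p\) as follows. The point of a label
\(b\) is a nonzero multiple of \(\hat p_b\). On each thread, \(\pi_t\)
vanishes on the \(t\)th panel, while \(\pi_0\) and \(\pi_f\) are general
elements of the first and last lines. An inner vertex \(v_i\) is
annihilated by the covectors \(\pi_t\) with \(i-d+2\leq t\leq i+1\). These
are linearly independent. Indeed, for \(t\leq f-2\), the covector
\(\pi_t\) is nonzero at \(\hat p_{v_{t+d-1}}\), where all later covectors
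in this range vanish; and \(\pi_{f-1},\pi_f\) are independent. The same
argument works cyclically in a ring.

After any small change of the configuration, we can therefore move each
\(\hat p_{v_i}\) slightly into the common kernel of its at most \(d\)
covectors, and rescale it. The changed configuration is associated with
the resulting realisation. So the association is dominant, and generic
\(p\) with generic auxiliary choices gives a generic configuration.
\end{proof}

\section{Rigidity: varying a long thread}\label{sec:rigid}

Theorem~\ref{thm:rigid} will follow from the next proposition. The
combinatorial reduction to a long thread is in the spirit of \cite{KT}.
The final step differentiates a smooth family of motions and pairs the
result with a stress, a technique used by Cruickshank
\cite[Section~3]{Cruickshank} for coincident frameworks.

\begin{proposition}\label{prop:pattern}
At a generic configuration of any pattern,
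\(\dof(B/Z)=\df(B/Z)\) for every set \(Z\) of hinges.
\end{proposition}

We first reduce to \(Z=\varnothing\). The multigraph \(B/Z\) belongs to a
shorter pattern, obtained by reducing the lengths and contracting the
edges whose length becomes zero. Take a generic configuration of the
shorter pattern, and repeat a covector at each hinge of \(Z\). This
respects \eqref{eq:incidence} and gives the same lines on \(B/Z\). Thus
the equality for the shorter pattern implies the equality for \(B/Z\). A
ring left with at most two hinges has distinct lines and no freedom.

Now take a pattern with \(\dof(B)>\df(B)\), first with as few edges as
possible and then with the least total length. The proposition holds for
this pattern whenever \(Z\neq\varnothing\), and it holds for all proper
subpatterns. Fix a generic configuration and a nonconstant motion \(M\).

\begin{claim}\label{cl:moving}
We have \(\df(B)=0\), and \(\partial M_h\neq0\) for every hinge \(h\).
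\end{claim}

\begin{proof}
For every \(h\), we have \(\dof(B)\leq\dof(B/h)+1=\df(B/h)+1\). So
Lemma~\ref{lem:count}(1) excludes \(\df(B)>0\). It follows that
\(\dof(B/h)=0\) for every \(h\), which gives the second assertion.
\end{proof}

\begin{claim}\label{cl:long}
There is a stress that is nonzero on a ring or edge \(S\) of the pattern
of length \(f\geq d\). If \(S\) is a ring or a loop, then \(f\geq d+1\).
\end{claim}

\begin{proof}
Suppose first that the pattern is a ring or a single loop. Then
\(f\leq D\). The motion gives a linear dependence among the forms
\(\pi_{t-1}\wedge\pi_t\), so the covectors are dependent and
\(f\geq d+1\). By \eqref{eq:euler}, \(s(B)=\dof(B)+D-f>0\).

In the remaining case, \(B\) has no bridge, since \(\df(B)=0\). Suppose
that a vertex of \(H\) has degree two, with edges of lengths \(f\) and
\(f'\). Merge these edges, and take a generic configuration of the new
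pattern. The common kernel of \(\pi_{f-1},\pi_f,\pi_{f+1}\) has dimension
at least two. Choosing the points of the suppressed vertex in this kernel
gives a configuration of the original pattern with the same lines. By
minimality \(\dof(B)=0\), a contradiction. So \(H\) has minimum degree at
least three.

No proper subpattern with an edge has deficiency zero, because \(M\) would
be constant on it, contrary to Claim~\ref{cl:moving}. Threads have length
at most \(D\) by Lemma~\ref{lem:count}(2), so \(H\) has no loops. An
overbraced subgraph of \(B\) has no bridge and is thus a union of threads.
Hence Lemma~\ref{lem:count}(3) applies. It gives a thread \(S\) with
\(f>D/3\geq d-1\).

If every stress vanished on \(S\), then \(s(B)=s(B-S)\). Equations
\eqref{eq:thread} and \eqref{eq:euler}, minimality and
Lemma~\ref{lem:count}(2) would then give
\(\dof(B)=\df(B-S)+f-D\leq0\).
\end{proof}

Orient \(S\) consistently. The stress has a constant value \(w\neq0\) on
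\(S\). Put \(\omega_t=w\pi_t\). On the \(t\)th hinge write
\(\partial M=\theta_t\,\pi_{t-1}\wedge\pi_t\); every \(\theta_t\) is
nonzero. Define
\[
 r_t=\theta_t\omega_{t-1}-\theta_{t+1}\omega_{t+1},
\]
omitting the undefined term when \(S\) is not a ring and \(t\in\{0,f\}\).

\begin{claim}\label{cl:derivative}
If \(S\) is a ring, every \(r_t\) is zero. Otherwise
\(r_0,r_1\in\R x\), \(r_{f-1},r_f\in\R x'\), and \(r_t=0\) for
\(2\leq t\leq f-2\).
\end{claim}

\begin{proof}
Move \(\pi_t\) in a direction \(\sigma\) allowed by \eqref{eq:incidence},
and extend \(M\) smoothly to a motion of the moving configuration. The
fixed stress is a circulation, so its pairing with \(\partial M\) is zero
at all times. Differentiate this identity at time zero. Terms containing a
derivative of a hinge coefficient vanish, since the stress annihilates the
lines. What remains is
\[
 0=\theta_tw(\pi_{t-1},\sigma)+\theta_{t+1}w(\sigma,\pi_{t+1})
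  =\sigma(r_t).\qedhere
\]
\end{proof}

\begin{proof}[Completion of the proof of Proposition~\ref{prop:pattern}]
The covectors of \(S\) span \(\V^*\). If \(S\) is a ring, each
\(\omega_t\) is a multiple of \(\omega_0\) or \(\omega_1\). Then
\(\V^*=\ker w+\spn(\pi_0,\pi_1)\), and \(w(\pi_0,\pi_1)=0\) forces
\(w=0\).

Otherwise \(\pi_3(x)\neq0\) by genericity: either \(f\geq5\), or \(f=4\)
and \(x,x'\) are independent. From \(r_0\in\R x\) and \(r_2=0\), we see
that \(\omega_1\) and \(\omega_3\) are nonzero multiples of one another
and lie in \(\R x\). Since \(\pi_3(\omega_3)=0\), both are zero. Thus
\(\pi_3\) vanishes on \(\im w\), and in particular at \(r_1\). As
\(r_1\in\R x\), we get \(r_1=0\). Symmetrically, \(r_{f-1}=0\). Hence
\(\omega_t=0\) for odd \(t\), and \(\omega_t\in\R\omega_0\) for even
\(t\). The skew form \(w\) has rank at most one, so again \(w=0\). This
contradicts Claim~\ref{cl:long}.
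\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If \(G\) is a path, then \(G^{d-1}\) arises from \(K_d\) by adding \(n-d\)
vertices of degree \(d-1\), and both sides equal \(n-d\). Otherwise, the
leaf of a pendant thread of length at least \(d-1\) has degree \(d-1\) in
\(G^{d-1}\). Deleting it lowers both sides by one and leaves at least
\(d+1\) vertices. We may thus assume that \(G\) is reduced, and apply
Lemma~\ref{lem:model} and Proposition~\ref{prop:pattern}.
\end{proof}

\section{Piecewise affine functions and stresses}\label{sec:affine}

For the rest of the paper \(G\) has at least \(d+2\) vertices and
\(G^{d-1}\) is \((d+1)\)-connected. In particular, \(G\) is reduced. Put
\(B=B_d(G)\), and fix a generic realisation \(p\).

For \(U\subseteq E(B)\), let \(B_U\) be obtained by contracting the hinges
outside \(U\), which we call \emph{locked}. A link of \(B_U\) is the union
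of the links that were identified. It is either an original panel or
\emph{large}, meaning that it has at least \(d+1\) vertices. Let
\(\Gamma_U\) be the union of the complete graphs on the links of \(B_U\).
It contains \(G^{d-1}\) as a spanning subgraph.

For a subgraph \(B'\) of \(B_U\), put
\[
 \mathcal A(B')=\{a:V(B')\to\V^*:\ \partial a_h\in L_h
 \text{ for all }h\in E(B')\}.
\]
By Lemma~\ref{lem:links}(3), each \(a\in\mathcal A(B_U)\)
\emph{represents} a function \(\eta\) on \(V(G)\), given by
\(\eta_i=a_X(\hat p_i)\) for \(i\in X\). The function determines \(a_X\)
on large links. On a panel it determines \(a_X\) up to a multiple of the
covector of that panel. For \(\delta\in\R^{V(G)}\) and a hinge \(h\), let
\(\delta^h\) be any covector with \(\delta^h(\hat p_i)=\delta_i\) for
\(i\in h\).

\begin{lemma}\label{lem:kernel}
Let \(a\in\mathcal A(B_U)\) represent \(\eta\). Then \(\eta\) lies in the
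kernel of every stress matrix of \((\Gamma_U,p)\) if and only if
\[
 \sum_{h\in U}w_h(\delta^h,\partial a_h)=0
\]
for every \(\delta\in\R^{V(G)}\) and every stress \(w\) of \(B_U\).
\end{lemma}

\begin{proof}
The first condition says that, for each \(\delta\), some velocity field
\(u\) has strain \((\delta_i-\delta_j)(\eta_i-\eta_j)\) on every edge
\(ij\) of \(\Gamma_U\). On a link \(X\), the fields with this strain are
\[
 u_i=\delta_ia_X+M_X(\hat p_i,\cdot)\pmod\epsilon,
 \qquad M_X\in\Lambda^2\V^*.
\]
At a vertex \(i\) of a hinge \(h\), the formulas for the two ends of \(h\)
differ by \((\partial M_h+\delta^h\wedge\partial a_h)(\hat p_i,\cdot)\).
This covector vanishes at \(\hat p_i\), so it is a multiple of
\(\epsilon\) only if it is zero. By Lemma~\ref{lem:links}(3), the local
fields therefore fit together exactly when
\(\partial M_h+\delta^h\wedge\partial a_h\in\Lambda^2L_h\) for all
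\(h\in U\). The second condition is the solvability criterion for this
linear system in \(M\).
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:global}, for \(d\geq4\)]
Suppose that \(G^{d-1}\) is globally rigid. It is \((d+1)\)-connected by
Hendrickson's theorem, and \(\df(B)=0\) by Theorem~\ref{thm:rigid}. If
\(B\) is not overbraced, choose \(U\neq\varnothing\) with \(g_B(U)=0\).
Then \(|U|=Dk\) and \(B_U\) has \(c=(D-1)k+1\) vertices, for an integer
\(k\geq1\). Proposition~\ref{prop:pattern} and \eqref{eq:euler} give
\(s(B_U)=0\). By Lemma~\ref{lem:kernel}, every represented function lies
in the kernel of every stress matrix of \((\Gamma_U,p)\). These functions
form a space of dimension at least
\[
 (d+1)c-(d-1)|U|-c=(D-d)k+d>d+1.
\]
By Theorem~\ref{thm:stress}(2), \(\Gamma_U\) is not globally rigid. Nor,
then, is its spanning subgraph \(G^{d-1}\).
\end{proof}

For sufficiency we may replace the links by complete graphs.

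\begin{lemma}\label{lem:complete}
If \(\Gamma_{E(B)}\) is globally rigid, then so is \(G^{d-1}\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:links}(1), we can pass from \(G^{d-1}\) to
\(\Gamma_{E(B)}\) by steps of the following kind, first within balls and
then within bodies. We have a clique \(K\) with \(|K|\geq d+1\) and a
vertex \(v\notin K\) with at least \(d\) neighbours in \(K\), and we join
\(v\) to all of \(K\). If \(v\) already has \(d+1\) neighbours in \(K\),
the new distances are determined, so the step does not affect global
rigidity. If it has exactly \(d\), then \((d+1)\)-connectivity gives a
path from \(v\) to a nonneighbour \(u\in K\) with no inner vertex in
\(K\). Since \(K\cup\{v\}\) induces a rigid graph, Theorem~\ref{thm:jv}
allows us to add \(uv\) first.
\end{proof}

\section{Global rigidity: locking a hinge}\label{sec:locking}

Assume now that \(d\geq5\) and that \(B\) is overbraced. We show by
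induction on \(|U|\) that every \(\Gamma_U\) is globally rigid. The graph
\(\Gamma_\varnothing\) is complete, and locking a loop of \(B_U\) does not
change \(\Gamma_U\). So let \(B_U\) be loopless with \(U\neq\varnothing\),
and let \(q\) be equivalent to \(p\) on \(\Gamma_U\). It is enough to find
a hinge \(h\) such that \(q\) and \(p\) are congruent on the union of its
two links. Then \(q\) is equivalent to \(p\) on \(\Gamma_{U-h}\), and
induction applies.

\subsection{A long thread and its stress}

The multigraph \(B_U\) is overbraced. Choose a minimal overbraced subgraph
\(B'\) with at least two vertices. If \(B'\) is a cycle, put \(S=B'\); its
length \(f\) is less than \(D\). Otherwise \(B'\) has no closed thread,
since by Lemma~\ref{lem:count}(2) such a thread would be a smaller
overbraced subgraph. Lemma~\ref{lem:count}(3) then gives a thread \(S\)
with distinct ends and length \(f>D/3\geq d\). Orient \(S\) consistently.

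Fix a generic configuration giving the lines of \(p\). The
\emph{covectors of \(S\)} are those that span its lines. An \emph{inner
link} of \(S\) is one of degree two in \(B'\). The two lines at an inner
link share the covector of that link if it is a panel; a large link
contributes no shared covector.

\begin{claim}\label{cl:free}
There is a subspace \(C_\pi\ni\pi\) for each covector \(\pi\) of \(S\)
such that every small change of these covectors within their subspaces
extends smoothly to the configuration, leaving the other lines of \(B'\)
fixed. We have \(C_\pi=\V^*\), except that, when \(S\) is not a cycle, a
covector of the first line may have \(C_\pi=x^\perp\) and a covector of
the last line may have \(C_\pi=(x')^\perp\). Here \(x,x'\) are independent
points belonging to the two end links.
\end{claim}

\begin{proof}
Suppose that a covector on a line of \(B'\) is required by
\eqref{eq:incidence} to vanish at the point of a branch vertex \(b\). It
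belongs to the first or second hinge of a thread of \(G\) at \(b\). If the
first hinge is not in \(B'\), then the second is, and the first is locked,
because \(B'\) has minimum degree at least two. In either case the
covector lies on a line of \(B'\) incident with the link of \(b\).

We keep the points in the end links fixed. They constrain only the first
and last lines of \(S\), each through at most one point. A point in an
inner link is constrained by at most four covectors on lines of \(B'\),
all of them covectors of \(S\). These are independent, since each is
generic in a space of dimension at least \(d-1\geq4\). We can therefore
move that point smoothly within their common kernel. Finally, we adjust
the covectors outside \(B'\) to the new points.
\end{proof}

Call \(\pi\) \emph{free} if \(C_\pi=\V^*\). Each coordinate of \(q\) is
affine on every link, and so is represented by an element of
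\(\mathcal A(B_U)\).

Suppose that \(S\) is a cycle with at most \(d+1\) covectors. They are
free, and hence independent. Also \(S\) has a large link, since otherwise
\(G\) would be a cycle with at most \(d+1\) vertices. Let \(a\) represent
a coordinate of \(q\). In the relation \(\sum_{h\in S}\partial a_h=0\),
the coefficient of a covector lying on one line is zero, and the two
coefficients of a panel covector cancel. After adjusting \(a\) on panels,
it is therefore constant on \(S\). So \(q\) is given by one affine map on
all links of \(S\). This map is an isometry because of the large link, and
any hinge of \(S\) will do. From now on, if \(S\) is a cycle, we assume
that it has at least \(d+2\) covectors.

The pairs consisting of a configuration and a stress of \(B'\) form a
vector bundle over the open set on which \(s(B')\) is least. Complete our
configuration to a generic point of this bundle, and let \(w\) be the
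value of the stress on \(S\). Any polynomial equation over \(\mathbb Q\)
that holds at this point holds at all nearby pairs. We refer to this as
\emph{persistence}.

\begin{claim}\label{cl:rank}
The form \(w\) has rank at least four.
\end{claim}

\begin{proof}
Consider the circulations on \(B'\) that satisfy the stress condition on
all hinges outside \(S\). Let \(W\subseteq\Lambda^2\V\) be the space of
their values on \(S\). If \(S\) is a cycle, then \(\dim W=D>f\).
Otherwise these circulations form a space of dimension at least
\(D-\dof(B'-S)+s(B'-S)\), by \eqref{eq:euler}, and those vanishing on
\(S\) are the stresses of \(B'-S\). The multigraph \(B'-S\) is a
contraction of the hinge graph of a subpattern. Thus
Proposition~\ref{prop:pattern} and Lemma~\ref{lem:count}(2) give
\[
 \dim W\geq D-\df(B'-S)\geq f+1\geq d+2.
\]

Put \(N=\sum_\pi\dim C_\pi\). Let \(I\subseteq W\times\prod_\pi C_\pi\)
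be defined by the \(f\) equations saying that the form vanishes on each
line of \(S\). By Claim~\ref{cl:free}, near our point \(I\) is a vector
bundle over \(\prod_\pi C_\pi\), of total dimension at least
\(N-f+\dim W\). By persistence, it suffices to show that the part of \(I\)
where the form has rank at most two is of smaller dimension. The zero form
contributes only \(N\).

Fix a form \(w'\) of rank two, and put \(P=\V^*/\ker w'\). Each equation
says that two covectors have linearly dependent images in the plane \(P\).
The space \(C_\pi\) maps onto \(P\), unless it is the annihilator of a
point in \(\im w'\), when its image is one-dimensional. Discard the first
equation if \(x\in\im w'\), and the last if \(x'\in\im w'\). If \(S\) is a
cycle, discard any one equation.

The remaining equations cut out a set whose codimension is at least their
number. To see this, stratify by the set of covectors with zero image. A
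zero image imposes two conditions and satisfies at most two equations, or,
in the one-dimensional case, imposes one condition and satisfies at most
one. The other equations require nonzero vectors to be proportional along
disjoint paths, and each imposes one further condition. A path with two
vectors of the one-dimensional kind gives the empty set, since \(x^\perp\)
and \((x')^\perp\) have different images.

Suppose that \(S\) is not a cycle. A linear space of skew forms of rank at
most two on \(\V^*\) has dimension at most \(d\), so the forms of rank two
lie in a proper subvariety of \(W\). Those with \(x\in\im w'\) lie in the
\(d\)-dimensional space \(x\wedge\V\), and similarly for \(x'\). Those
with both points in the image lie in \(\R\,x\wedge x'\). The required
dimension is thus at most
\[
 N-f+\max\{\dim W-1,\ d+1,\ 3\}<N-f+\dim W.
\]
If \(S\) is a cycle, the forms of rank two have dimension \(2d-1\), and
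the bound is \(N-f+2d<N-f+D\).
\end{proof}

We can move a single covector \(\pi\) of \(S\), with the stress fixed, in
the subspace
\[
 R_\pi=\{\sigma\in C_\pi: w(\sigma,\pi')=0
 \text{ whenever \(\pi,\pi'\) are the covectors of a hinge}\}.
\]
This subspace has codimension at most three in \(\V^*\).
Claim~\ref{cl:rank} and persistence give two facts.
\begin{itemize}
\item[(i)] We have \(w\pi\neq0\).
\item[(ii)] If \(R_\pi\) has codimension at most two, then \(w\pi\) is not
a multiple of \(w\pi'\) for any other covector \(\pi'\) of \(S\).
\end{itemize}

\subsection{The variation argument}

Let \(a\) represent a coordinate of \(q\), and restrict it to \(B'\).

\begin{claim}\label{cl:z}
There are vectors \(z_X\in\V\), one for each link \(X\) of \(S\), such
that for each hinge \(h\) of \(S\), from \(X\) to \(Y\),
\begin{equation}\label{eq:z}
 z_X-z_Y=w\,\partial a_h,\qquad z_X,z_Y\in L_h^\perp.
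\end{equation}
Moreover, let \(\pi\) be a covector of \(S\), and let \(\alpha_h\) be its
coefficient in \(\partial a_h\). Then
\begin{equation}\label{eq:variation}
 \sum_h\alpha_h\,\sigma(z_X+z_Y)=0\qquad(\sigma\in R_\pi),
\end{equation}
where the sum is over the one or two hinges \(h=XY\) having \(\pi\) as a
covector.
\end{claim}

\begin{proof}
In the following sums, \(h=XY\) ranges over the hinges of \(B'\), and
\(w_h\) is our stress. Let \(a'\in\mathcal A(B')\). For a vertex \(v\) in
a hinge \(XY\) of \(B'\), put \(\delta_v=a'_X(\hat p_v)\). This is well
defined by Lemma~\ref{lem:links}(3), because \(B'\) contains all or none
of the unlocked hinges of each thread of \(G\). Extend \(\delta\)
arbitrarily, and extend the stress by zero to \(B_U\).
Theorem~\ref{thm:stress}(1) and Lemma~\ref{lem:kernel} give
\(\sum w_h(a'_X,\partial a_h)=0\). Since
\(w_h(\partial a'_h,\partial a_h)=0\),
\[
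 w_h(a'_X,\partial a_h)-w_h(a_X,\partial a'_h)
 =w_h(a'_Y,a_Y)-w_h(a'_X,a_X).
\]
The right side sums to zero, as the stress is a circulation. Hence
\(\sum\partial a'_h(w_ha_X)=0\) for every \(a'\in\mathcal A(B')\). By
duality, there is a circulation \(\xi\) with values in \(\V\) such that
\begin{equation}\label{eq:system}
 \partial a_h\in L_h,\qquad \xi_h-w_ha_X\in L_h^\perp
 \qquad(h=XY\in E(B')).
\end{equation}
Then also \(\xi_h-w_ha_Y\in L_h^\perp\). Both circulations are constant
along \(S\), so \(z_X=\xi_h-wa_X\) satisfies \eqref{eq:z}.

Now move \(\pi\) in the direction \(\sigma\), keeping the stress fixed.
The conditions \eqref{eq:system} are a linear system in \((a,\xi)\) with
polynomial coefficients, taken at a generic point. Its solution therefore
extends smoothly along this curve. Every solution satisfies
\(\sum w_h(a_X,a_Y)=\sum\partial a_h(\xi_h)=0\). Differentiate, and
subtract the identity
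\(\sum\bigl(w_h(\dot a_Y,a_Y)-w_h(\dot a_X,a_X)\bigr)=0\). This gives
\(\sum w_h(a_X+a_Y,\partial\dot a_h)=0\), and therefore
\[
 \sum\partial\dot a_h\bigl((\xi_h-w_ha_X)+(\xi_h-w_ha_Y)\bigr)=0.
\]
The vector in brackets lies in \(L_h^\perp\). Modulo \(L_h\), the covector
\(\partial\dot a_h\) equals \(\alpha_h\sigma\) if \(\pi\) is a covector of
\(h\), and zero otherwise. This proves \eqref{eq:variation}.
\end{proof}

\begin{claim}\label{cl:large}
If \(S\) has a large inner link, then it has a hinge on whose two links
\(q\) and \(p\) are congruent.
\end{claim}

\begin{proof}
Let \(X\) be a large inner link. If \(S\) is not a cycle, then \(f\geq6\),
and after reversing \(S\) we may assume that at least three hinges follow
\(X\). Let \(L^-\) be the line before \(X\), and let
\(L=\spn(\pi,\pi')\) be the line of the next hinge \(h=XY\). If \(Y\) is a
panel, let \(\pi'\) be its covector. Both \(\pi\) and \(\pi'\) are free,
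neither is a covector of \(L^-\), and \(\pi\) belongs to no other hinge.

We first show that \(w\) pairs \(L^-\) and \(L\) nondegenerately. One
covector of \(L^-\) belongs to no other hinge. By (i) and (ii), the space
\(P=wL^-\) is therefore two-dimensional. We can move \(\pi'\) in a
subspace of codimension at most one, adjusting \(\pi\) within
\((w\pi')^\perp\). The subspaces \(P^\perp\) and \(w^{-1}(P)\) have
codimension at least two, so we may move \(\pi'\) out of both. Then
\(P\cap\ker\pi'\) is spanned by a vector \(u\notin\R w\pi'\), and we may
move \(\pi\) so that \(\pi(u)\neq0\). The pairing is now nondegenerate. By
persistence, it was nondegenerate at the start.

Write \(\partial a_h=\alpha\pi+\beta\pi'\), and suppose that
\(\alpha\neq0\). Equation~\eqref{eq:variation} gives
\(z_X+z_Y\in\R w\pi'\). With \eqref{eq:z}, this yields
\(2z_X=w(\alpha\pi+\gamma\pi')\) for some \(\gamma\). But \(L^-\)
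annihilates \(z_X\), contrary to nondegeneracy. So \(\alpha=0\). If \(Y\)
is large, we may interchange \(\pi\) and \(\pi'\) and obtain \(\beta=0\)
as well. In either case \(a_X\) and \(a_Y\) agree on \(Y\). This holds for
every coordinate of \(q\), so the isometry taking \(p\) to \(q\) on \(X\)
does so on \(Y\) too.
\end{proof}

\begin{claim}\label{cl:panels}
If every inner link of \(S\) is a panel, the same conclusion holds.
\end{claim}

\begin{proof}
Number the covectors consecutively from \(\pi_0\), let \(X_t\) be the
panel of \(\pi_t\), and put \(\omega_t=w\pi_t\) and \(z_t=z_{X_t}\). Since
\(f\geq6\), the covectors \(\pi_2,\pi_3,\pi_4\) are free. By (i) and (ii),
\(\omega_3\) is independent of each of \(\omega_1,\omega_4,\omega_5\).

We can thus move \(\pi_3\) in any direction, adjusting \(\pi_2\) within
\(\{\omega_1,\omega_3\}^\perp\) and \(\pi_4\) within
\(\{\omega_3,\omega_5\}^\perp\). As \(\omega_1\neq0\), persistence gives
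\(w(\pi_1,\pi_3)\neq0\). Next suppose that \(w(\pi_2,\pi_4)=0\). Moving
\(\pi_2\) alone shows that \(\omega_4\in\spn(\omega_1,\omega_3)\).
Applying \(\pi_3\) then gives \(\omega_4\in\R\omega_3\), which is false.
So \(w(\pi_2,\pi_4)\neq0\).

We may add a multiple of \(\pi_3\) to \(a_{X_3}\) before applying
Claim~\ref{cl:z}. Choose it so that
\[
 a_{X_3}-a_{X_2}=\alpha\pi_2+\beta\pi_3,\qquad
 a_{X_4}-a_{X_3}=\beta\pi_3+\gamma\pi_4.
\]
By \eqref{eq:z}, \(z_2+z_4=2z_3+\alpha\omega_2-\gamma\omega_4\).
Equation~\eqref{eq:variation} for \(\pi_3\) therefore says that
\(\beta\sigma(z_3)=0\) for all \(\sigma\in\{\omega_2,\omega_4\}^\perp\).
Suppose that \(\beta\neq0\). Then \(z_3\in\spn(\omega_2,\omega_4)\). Both
\(\pi_2\) and \(\pi_4\) annihilate \(z_3\), and
\(w(\pi_2,\pi_4)\neq0\), so \(z_3=0\). Hence
\(z_2=\alpha\omega_2+\beta\omega_3\), and
\[
 0=\pi_1(z_2)=\beta\,w(\pi_3,\pi_1),
\]
a contradiction.

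Thus \(\beta=0\), and \(a_{X_3}\) gives the chosen coordinate of \(q\) on
all of \(X_2\cup X_3\cup X_4\). Consequently one affine map takes \(p\) to
\(q\) on these three panels. Let \(A\) be its linear part. Each panel is a
clique, so the quadratic form \(\|Ay\|^2-\|y\|^2\) vanishes on three
distinct linear hyperplanes. It is therefore zero, and the map is an
isometry. The hinge between \(X_2\) and \(X_3\) is as required.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:global}]
Claims~\ref{cl:large} and \ref{cl:panels} supply the hinge needed for the
induction. Hence \(\Gamma_U\) is globally rigid for every \(U\). Taking
\(U=E(B)\) and applying Lemma~\ref{lem:complete} shows that \(G^{d-1}\) is
globally rigid. Necessity was proved in Section~\ref{sec:affine}.
\end{proof}

\end{document}
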